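\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dive}{div}

\title{Flat metrics and the systolic ratio of Bieberbach manifolds:\\ the threshold is dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Mir and Lafontaine proved that no flat metric maximizes the systolic ratio of a Bieberbach $3$-manifold other than the torus. We prove this for every non-toral Bieberbach manifold of dimension at most $8$, for all but one in dimension $9$, and for several families in every dimension. On these manifolds a flat metric is never even a local maximum.

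This local statement is sharp. On the remaining $9$-manifold, a flat metric which is optimal among flat metrics is a local maximum among all Riemannian metrics. Non-toral flat local maxima also exist in every higher dimension.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the result}

Let $(M^n,g)$ be a closed Riemannian manifold with nontrivial fundamental group. We write $\sys(g)$ for the length of a shortest non-contractible loop, and $\SR(g)=\sys(g)^n/\vol(g)$ for the \emph{systolic ratio}. M.~Gromov \cite{gromov} proved that $\SR$ is bounded on each essential manifold, and so on each aspherical one. The classical maximizers are the flat hexagonal torus (C.~Loewner), the round projective plane (P.~M.~Pu) and the singular Klein bottle of C.~Bavard \cite{bavard}. See \cite{katz} for an account of the subject.

A \emph{Bieberbach manifold} is a closed manifold admitting a flat metric. Bavard's metric is not flat, and C.~El Mir and J.~Lafontaine suggested in \cite{EL1} that this is the rule: on a Bieberbach manifold other than a torus, no flat metric should be optimal. They proved it for the four non-orientable $3$-manifolds $B_1,\dots,B_4$ (in the notation of \cite{wolf}) by suspending Bavard's metric. In \cite{EL2} they treated the five orientable non-toral $3$-manifolds. El Mir \cite{elmir} showed that the metrics of \cite{EL1} are conformally extremal, and indicated an extension to twisted products of a Klein bottle with a torus. These arguments treat the manifolds one at a time, and we know of no general result beyond dimension $3$.

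Call a metric \emph{locally optimal} if it is a local maximum of $\SR$ for the $C^\infty$ topology. For a non-toral Bieberbach manifold $M$, let $\kappa(M)$ be the least dimension of the fixed space of an element of the holonomy group. Recall that $M$ is \emph{of diagonal type} if its translation lattice has a basis in which the holonomy group is diagonal. Our results are the following.

\begin{theo}\label{main}
Let $M$ be a Bieberbach manifold of dimension $n$ which is not a torus. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $n\le 8$, or $n=9$ and $M$ is not diffeomorphic to $B_2\times T^6$;
\item[(b)] $n\le 10$ and $\kappa(M)\le 7$;
\item[(c)] $\kappa(M)\le 4$;
\item[(d)] the holonomy group is cyclic and $b_1(M)\le 7$;
\item[(e)] $M$ is of diagonal type.
\end{enumerate}
Then no flat metric on $M$ is locally optimal. Moreover, $M$ carries a smooth metric $g$ such that $\SR(g)>\SR(g_0)$ for every flat metric $g_0$ on $M$.
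\end{theo}

\begin{theo}\label{sharp}
For $8\le k<n$ there is a Bieberbach $n$-manifold $M_{n,k}$, with holonomy $\ZZ/2$ and $b_1=\kappa=k$, which carries a locally optimal flat metric. One has $M_{n,n-1}=B_2\times T^{n-3}$. On $B_2\times T^6$, this metric has the largest systolic ratio among flat metrics, namely $2^{9/2}$.
\end{theo}

Thus, for local optimality, the exception in (a) is necessary and the bound $7$ in (b) and (d) cannot be raised. We do not decide whether the flat metrics of Theorem \ref{sharp} are global maxima. The expectation of \cite{EL1} therefore remains open in general, but it cannot be proved by perturbing the best flat metric.

\subsection{Summary of the proof}

Take a flat metric of systole $1$, with translation lattice $\Lambda$. The projection of $\Lambda$ on the fixed space of a nontrivial holonomy element has covering radius at least $1$ (Section \ref{flat}). In Section \ref{pert} we obtain a second order criterion for non-optimality which only involves the translations of length $1$. Applied to a perturbation supported in an embedded ball, it shows that for $n\le10$ the lattice of a locally optimal flat metric is perfect. In Section \ref{cover} we prove a covering estimate in rank at most $7$ which makes these two facts incompatible. Theorem \ref{main} follows in Section \ref{end}, with no use of the lists of flat manifolds or of perfect lattices. Theorem \ref{sharp} comes from a second variation estimate on the torus of the root lattice $D_n$.

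\subsection{Notation}

We write $V$ for Euclidean $n$-space. Symmetric bilinear forms on $V$ are identified with symmetric endomorphisms, and $|H|^2=\tr H^2$. We put $a\odot b=a\otimes b+b\otimes a$. The displacement of an isometry $\gamma$ of $V$ is $\mathbf d(\gamma)=\min_x|\gamma x-x|$, and its \emph{axis} is the affine subspace where the minimum is attained. The covering radius of a lattice $L$, taken in its linear span, is $\mu(L)=\max_x\mathrm{dist}(x,L)$. The dual lattice is $L^*$.

\section{Reminders and complements on flat manifolds}\label{flat}

\subsection{Flat manifolds}

Our reference is \cite{charlap}. A closed flat manifold is a quotient $(M,g_0)=V/\Gamma$. The translations in $\Gamma$ form a lattice $\Lambda$. The linear parts form the finite holonomy group $G\simeq\Gamma/\Lambda$, which is trivial only for tori. The abstract group $\Gamma$ determines $M$ up to diffeomorphism, and $\sys(g_0)=\min_{\gamma\ne1}\mathbf d(\gamma)$.

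\begin{lem}\label{attained}
Among the flat metrics on $M$, there is one of largest systolic ratio.
\end{lem}

\begin{proof}
Take a maximizing sequence with systole $1$. The corresponding lattices have minimum at least $1$ and bounded covolume. By Mahler's compactness theorem we may assume that they have bases converging to a basis of $V$. In these bases the linear parts are bounded integer matrices. Since $|G|$ annihilates $H^1(G,V/\Lambda)$, a suitable choice of origin puts the translation parts in $|G|^{-1}\ZZ^n$. Along a subsequence the affine group is therefore constant, and the limit of the Gram matrices gives the required metric.
\end{proof}

\emph{From now on $\sys(g_0)=1$, and $S=\{v\in\Lambda:|v|=1\}$.} This finite set is $G$-invariant, and may be empty.

\begin{lem}\label{proj}
Let $A\in G\setminus\{I\}$, let $W$ be its fixed space and $P$ the orthogonal projection on $W$.
\begin{enumerate}
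\item[(i)] $P\Lambda$ is a lattice of $W$, and $\mu(P\Lambda)\ge1$.
\item[(ii)] If $v\in S\setminus W$, then $|Pv|^2\le3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
As $P$ is the average of the powers of $A$, we have $|G|P\Lambda\subset\Lambda$, so $P\Lambda$ is a lattice. If $x\mapsto Ax+t$ belongs to $\Gamma$, so does $x\mapsto Ax+t+\lambda$ for every $\lambda\in\Lambda$. Its displacement $|Pt+P\lambda|$ is at least $1$, which gives (i). For (ii), the vector $v-Av\in\Lambda$ is nonzero, so $1\le|(I-A)(v-Pv)|\le2|v-Pv|$.
\end{proof}

\begin{lem}\label{spacing}
Let $v\in S$, and let $p,p'$ be points of one $\Gamma$-orbit with $p-p'\notin\ZZ v$. Their projections on $v^\perp$ are at distance at least $\sqrt3/2$.
\end{lem}

\begin{proof}
Add a multiple of $v$ to $p'$ so that $|(p-p')\cdot v|\le1/2$, and use $|p-p'|\ge1$.
\end{proof}

\subsection{Holonomy generated by a reflection}

\begin{lem}\label{refl}
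If $G$ is generated by a reflection and $M$ is not of diagonal type, then $M$ is diffeomorphic to $B_2\times T^{n-3}$.
\end{lem}

\begin{proof}
An integral representation of $\ZZ/2$ is a sum of trivial, sign and regular representations \cite{charlap}. So $\Lambda$ has a basis $e_1,\dots,e_{n-2},f,Af$, where the reflection $A$ fixes the $e_i$. Let $\gamma\in\Gamma$ have linear part $A$. Then $\gamma^2$ is the translation by an integer combination $\tau$ of the $e_i$ and $f+Af$. Composing $\gamma$ with $\lambda\in\Lambda$ adds $\lambda+A\lambda$ to $\tau$, so we may assume that $\tau$ is a sum of distinct $e_i$. The sum is not empty because $\Gamma$ is torsion free. After a change of basis, $\tau=e_1$.

Hence $\Gamma\simeq\Gamma_3\times\ZZ^{n-3}$, where $\Gamma_3$ is the only group obtained for $n=3$. This is the group of $B_2$ (see \cite[\S2.3]{EL1}).
\end{proof}

\section{Perturbed metrics}\label{pert}

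\subsection{A criterion for non-optimality}

Integrals and $L^2$ norms $\|\cdot\|$ are taken on the torus $T=V/\Lambda$ with its probability measure. A field $h$ of symmetric forms is \emph{invariant} if it descends to $M$, that is, if $h(\gamma x)=Ah(x)A^{-1}$ whenever $\gamma\in\Gamma$ has linear part $A$. For $v\in S$ put
$$
\Pi_vf(x)=\int_0^1f(x+tv)\,dt,\qquad \Var_v(h)=\Pi_v\big(|hv-\Pi_v(hv)|^2\big).
$$
The operator $\Pi_v$ is the orthogonal projection on the Fourier modes $\eta\in\Lambda^*$ with $\eta\cdot v=0$. Hence
\begin{equation}\label{cv}
c_v(h):=\int\Var_v(h)=\|hv\|^2-\|\Pi_v(hv)\|^2=\sum_{\eta\cdot v\ne0}|\hat h(\eta)v|^2 .
\end{equation}

Let $\HH$ be the space of symmetric forms $H$ such that $H(v,v)=0$ for all $v\in S$, and $\HH_0$ its trace-free subspace. Both are $G$-invariant. The equality $\HH=0$ means that $\Lambda$ has minimum $1$ and is \emph{perfect} (see \cite{martinet}).

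\begin{prop}\label{crit}
Suppose that there are an invariant $L^2$ field $h$ with values in $\HH_0$ and a constant symmetric form $Q$ such that
$$
Q(v,v)\ge c_v(h)\quad\hbox{for all }v\in S,\qquad \tr Q<\tfrac12\|h\|^2 .
$$
Then $g_0$ is not locally optimal.
\end{prop}

The proof uses two lemmas. Let $Z$ be the union of the axes of the elements of $\Gamma\setminus\Lambda$ of displacement $1$. It is a locally finite union of proper affine subspaces, hence a closed null set. The idea that systolic geodesics confined to a null set can be protected at small cost in volume already appears in \cite{EL2}.

\begin{lem}\label{second}
Let $h,q$ be smooth invariant fields. Assume that $h$ takes values in $\HH_0$ and vanishes near $Z$, that $q$ is positive definite on $Z$, and that
$$
\Pi_v\big(q(v,v)\big)>\Var_v(h)\ \hbox{ on $T$ for all }v\in S,\qquad \int\tr q<\tfrac12\|h\|^2 .
$$
Then $g_\epsilon=g_0+\epsilon h+\epsilon^2q$ satisfies $\SR(g_\epsilon)>\SR(g_0)$ for all small $\epsilon>0$.
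\end{lem}

\begin{proof}
Since $\tr h=0$,
$$
\frac{\vol(g_\epsilon)}{\vol(g_0)}=1+\frac{\epsilon^2}2\Big(\int\tr q-\frac12\|h\|^2\Big)+O(\epsilon^3)<1 .
$$
It remains to exclude a non-contractible closed $g_\epsilon$-geodesic of length less than $1$. Lift such a geodesic to a constant speed curve $c$ in $V$ with $c(t+1)=\gamma c(t)$. Then $|\gamma c(t)-c(t)|\le1+O(\epsilon)$ for all $t$. The displacements of the elements of $\Gamma$ form a closed discrete set, so $\mathbf d(\gamma)=1$ when $\epsilon$ is small.

Suppose that $\gamma$ has linear part $A\ne I$, and let $x_0$ be on its axis. Then $|\gamma x-x|^2=1+|(A-I)(x-x_0)|^2$, so $c$ stays within $O(\sqrt\epsilon)$ of $Z$. There $g_\epsilon\ge g_0$, and the length is at least $1$.

Suppose that $\gamma$ is the translation by $v\in S$. Write $c(t)=x+tv+y(t)$, with $y$ periodic and $y(0)=0$. The geodesic equation gives $y''=O(\epsilon)$, hence $y,y'=O(\epsilon)$, uniformly in $c$. Put $u(t)=h(x+tv)v-\Pi_v(hv)(x)$. Since $h(v,v)$ vanishes identically and $\int_0^1y'=0$, the squared length is
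\begin{align*}
\int_0^1g_\epsilon(c',c')\,dt&=1+\int_0^1\big(|y'|^2+2\epsilon\,u\cdot y'\big)dt+\epsilon^2\,\Pi_v\big(q(v,v)\big)(x)+O(\epsilon^3)\\
&\ge1+\epsilon^2\Big(\Pi_v\big(q(v,v)\big)-\Var_v(h)\Big)(x)+O(\epsilon^3).
\end{align*}
This exceeds $1$ for small $\epsilon$.
\end{proof}

Lemma \ref{second} involves the variance on each closed geodesic, whereas Proposition \ref{crit} only involves its mean. To pass from one to the other, we replace each Fourier mode by a field carried by thin slabs.

\begin{lem}\label{slabs}
Let $h$ be an invariant $L^2$ field with values in $\HH_0$, and let $\delta>0$. There is a smooth invariant field $h'$ with values in $\HH_0$, vanishing near $Z$, such that
$$
\|h'\|^2>\|h\|^2-\delta,\qquad \int\big(\Var_v(h')-c_v(h)\big)_+<\delta\quad\hbox{for all }v\in S.
$$
\end{lem}

\begin{proof}
The map $\Var_v$ is continuous from $L^2$ to $L^1$. Smooth invariant $\HH_0$-valued fields vanishing near $Z$ are dense among the invariant $\HH_0$-valued fields in $L^2$. So it suffices to find $h'$ in $L^2$, with no condition near $Z$.

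Choose a finite $G$-invariant set $\Phi\subset\Lambda^*\setminus\{0\}$ with
$$
|\hat h(0)|^2+\sum_{\eta\in\Phi}|\hat h(\eta)|^2>\|h\|^2-\delta .
$$
Let $\Theta$ be the finite set of affine maps $T\to\RR/\ZZ$ of the form $x\mapsto\eta\cdot\gamma x$, with $\eta\in\Phi$ and $\gamma\in\Gamma$. The group $\Gamma$ permutes $\Theta$. Let $m(\theta)$ be the number of elements of $\Theta$ with the same linear part as $\theta$, and put
$$
K_\theta=m(\theta)^{-1/2}\int h\,e^{-2\pi i\theta}.
$$
Then $K_{\theta\circ\gamma}=A^{-1}K_\theta A$. If $\theta$ has linear part $\eta$, then $m(\theta)^{1/2}K_\theta$ equals $\hat h(\eta)$ up to a factor of modulus $1$.

Choose two parameters $s_\theta,s'_\theta\in\RR/\ZZ$, depending only on the $\Gamma$-orbit of $\theta$. Let $\varphi_r$ be $r^{-1/2}$ times the indicator function of $[0,r]\subset\RR/\ZZ$. The field
$$
h_r=\hat h(0)+\sum_{\theta\in\Theta}\Big(\varphi_r(\theta-s_\theta)\,\mathrm{Re}\,K_\theta+\varphi_r(\theta-s'_\theta)\,\mathrm{Im}\,K_\theta\Big)
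$$
is invariant and takes values in $\HH_0$. Rename its terms as $h_r=\hat h(0)+\sum_jf_jH_j$, where $f_j=\varphi_r(\theta_j-s_j)$ and $\theta_j$ has linear part $\eta_j$. Note that $\int f_j^2=1$ and $\int f_j=\sqrt r$.

For generic parameters and small $r$, we have $\int f_jf_l\le r$ whenever $j\ne l$. Indeed, if $\eta_j,\eta_l$ are independent, the integral equals $r$. If they are proportional, it is enough that the level sets $\{\theta_j=s_j\}$ and $\{\theta_l=s_l\}$ be disjoint. This holds generically when $s_j$ and $s_l$ are different parameters. When they are the same parameter $s$, the maps $\theta_j\ne\theta_l$ are in one orbit. Then either $\theta_l=\theta_j+\alpha$ with $\alpha\ne0$, or $\theta_l=\alpha-\theta_j$, and in the second case it suffices that $2s\ne\alpha$.

It follows that $\|h_r\|^2\to|\hat h(0)|^2+\sum_\Phi|\hat h(\eta)|^2$ as $r\to0$. Now fix $v\in S$ and let $J=\{j:\eta_j\cdot v\ne0\}$. The terms with $j\notin J$ are constant along $v$, while $\Pi_v(f_j^2)=1$ for $j\in J$. Therefore
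$$
\Var_v(h_r)\le\Pi_v\Big|\sum_{j\in J}f_jH_jv\Big|^2\le\sum_{j\in J}|H_jv|^2+C\sum_{j\ne l}\Pi_v(f_jf_l).
$$
The first sum is at most $c_v(h)$ by (\ref{cv}), and the second has integral $O(r)$. Take $h'=h_r$ with $r$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Since $c_{Av}(h)=c_v(h)$ for $A\in G$, we may average $Q$ and assume that it is $G$-invariant. Take $h'$ from Lemma \ref{slabs} and put $e_v=(\Var_v(h')-c_v(h))_+$. Each $e_v$ is continuous and constant along $v$, and $\sum_ve_v$ is $\Gamma$-invariant. As $Z$ is closed and null, there is a smooth invariant function $\rho>\sum_ve_v$ with $\rho>|Q|$ on $Z$ and $\int\rho<(|S|+1)\delta$. For small $\delta$, Lemma \ref{second} applies to $h'$ and $q=Q+\rho g_0$.
\end{proof}

\begin{cor}\label{conseq}
Suppose that $g_0$ is locally optimal. Then:
\begin{enumerate}
\item[(i)] $\HH=\HH_0$, and $S$ spans $V$;
\item[(ii)] $\HH$ contains no nonzero $G$-invariant form;
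\item[(iii)] if $\beta>1/2$, no nonzero invariant $L^2$ field $h$ with values in $\HH$ satisfies $\|\Pi_v(hv)\|^2\ge\beta\|hv\|^2$ for all $v\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
If $H\in\HH$ has nonzero trace, apply Proposition \ref{crit} with $h=0$ and $Q=\pm H$. If $a\perp S$, then $a\otimes a\in\HH=\HH_0$, so $a=0$. For (ii), take $h$ constant and $Q=0$. For (iii), take $Q=(1-\beta)\int h^2$.
\end{proof}

\subsection{Perturbations supported in a ball}

It is classical that a locally densest lattice is perfect \cite{martinet}. Here the constant deformations must commute with $G$, so that argument only gives (ii) above. The holonomy places no restriction on a deformation supported in an embedded ball, and up to dimension $10$ such a ball is large enough.

\begin{prop}\label{perfect}
If $2\le n\le10$ and $g_0$ is locally optimal, then $\HH=0$.
\end{prop}

\begin{proof}
Let $0\ne H\in\HH$. We construct a field contradicting Corollary \ref{conseq}(iii). That condition is invariant under scaling, so in this proof we take the systole to be $2$. Let $O=\Gamma\cdot0$, and put $H_p=AHA^{-1}$ if $p=\gamma(0)$ and $\gamma$ has linear part $A$. Set
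$$
h(x)=\sum_{p\in O}\varphi(x-p)H_p,\qquad\varphi(x)=(1-|x|^2)_+ .
$$
The open unit balls centered on $O$ are disjoint.

Fix $v\in S$, write $\bar x$ for the projection of $x$ on $v^\perp$, and let $d=n-1$. We have $\int_\RR\varphi(x+tv)\,dt=\psi(\bar x)$, where $\psi(y)=\frac23(1-|y|^2)_+^{3/2}$. Let $C(z)=\int_{v^\perp}\psi(y)\psi(y-z)\,dy$. Unfolding $\|hv\|^2$ and $\|\Pi_v(hv)\|^2=\int hv\cdot\Pi_v(hv)$ gives
\begin{align}
\vol(T)\,\|hv\|^2&=\Big(\int_V\varphi^2\Big)\sum_{p\in O/\Lambda}|H_pv|^2,\notag\\
\vol(T)\,\|\Pi_v(hv)\|^2&=2\sum_{p\in O/\Lambda}\ \sum_{p'\in O/\ZZ v}C(\bar p'-\bar p)\,H_pv\cdot H_{p'}v .\label{unfold}
\end{align}

We first bound the terms with $p'\ne p$. Fix $p$, and let $z_1,z_2,\dots$ be the vectors $\bar p'-\bar p$ with $0<|z_j|<2$. By Lemma \ref{spacing}, the points $0,z_1,z_2,\dots$ are at mutual distance at least $\sqrt3$. Write $|z_j|=2\cos\alpha_j$ with $0<\alpha_j\le\pi/6$. The arithmetic-geometric mean inequality gives
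$$
\psi(y-z_j/2)\,\psi(y+z_j/2)\le\tfrac49\big(\sin^2\alpha_j-|y|^2\big)_+^3 .
$$
Integrating, we get
$$
C(z_j)\le C(0)\sin^{d+6}\alpha_j\le2^{-7}C(0)\sin^{d-1}\alpha_j .
$$

The caps $\{y:|y|=1,\ |y-z_j|<1\}$ have angular radii $\alpha_j$. They are disjoint, since a point $y$ common to two of them would give
$$
9\le|z_j|^2+|z_l|^2+|z_j-z_l|^2\le3\big(|y|^2+|y-z_j|^2+|y-z_l|^2\big)<9 .
$$
Let $\omega_m$ be the volume of the unit $m$-ball. A cap of radius $\alpha$ has area at least $\omega_{d-1}\sin^{d-1}\alpha$, so $\sum_j\sin^{d-1}\alpha_j\le d\,\omega_d/\omega_{d-1}$. With $I_m=\int_{-1}^1(1-t^2)^m\,dt$, this bound equals $2\pi/I_{(d-2)/2}$. It increases with $d$, and equals $256/35$ for $d=9$. Hence
$$
\sum_jC(z_j)\le\tfrac2{35}\,C(0).
$$

In (\ref{unfold}), use $2|H_pv\cdot H_{p'}v|\le|H_pv|^2+|H_{p'}v|^2$ and the symmetry between $p$ and $p'$. We obtain $\|\Pi_v(hv)\|^2\ge\beta\|hv\|^2$, with
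$$
\beta=\frac{33}{35}\cdot\frac{2C(0)}{\int_V\varphi^2}=\frac{33}{35}\cdot\frac8{3\pi}\,I_{(n+4)/2}.
$$
This decreases with $n$. For $n=10$ we have $I_7=4096/6435$ and $\beta=0.509\ldots>1/2$.
\end{proof}

\subsection{Shears}

The next construction works in every dimension.

\begin{prop}\label{shear}
Let $U\subset V$ and $0\ne F\subset U^\perp$ be subspaces, and let $a\in U$ be a unit vector orthogonal to $S\setminus U$. Call a smooth map $X:T\to U^\perp$ admissible if it is constant in the directions of $U$ and $a\odot X$ is invariant. Suppose that for each $v\in S$ not orthogonal to $F$, some admissible $X$ has $\Pi_v(X\cdot v)\not\equiv0$. Then $g_0$ is not locally optimal.
\end{prop}

\begin{proof}
A real vector space is not a finite union of proper subspaces, so one admissible $X$ works for all these $v$. The field $h=a\odot X$ takes values in $\HH_0$, and $\|h\|^2=2\|X\|^2$. If $v\in S\cap U$, then $hv=(a\cdot v)X$ is constant along $v$, so $c_v(h)=0$. If $v\in S\setminus U$, then $hv=(X\cdot v)a$, so $c_v(h)=\|X\cdot v\|^2-\|\Pi_v(X\cdot v)\|^2$. Proposition \ref{crit} applies with $Q=\int X\otimes X-\epsilon P_F$, where $P_F$ is the orthogonal projection on $F$ and $\epsilon>0$ is small.
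\end{proof}

\section{A covering estimate in rank at most seven}\label{cover}

For a lattice $L$ put $D(x)=\mathrm{dist}(x,L)^2$. Let $\langle s\rangle$ be the distance from $s\in\RR$ to $\ZZ$. The identity behind (iii) below is due to G.~L.~Watson \cite{watson}.

\begin{lem}\label{round}
\begin{enumerate}
\item[(i)] If $w\in L$ and $s\in\RR$, then $D(x+sw)\le D(x)+|w|^2/4$.
\item[(ii)] If $U$ is spanned by vectors of $L$, and $L'$ is the projection of $L$ on $U^\perp$, then $\mu(L)^2\le\mu(L\cap U)^2+\mu(L')^2$.
\item[(iii)] Let $x=\sum x_iw_i$, with $w_i\in L$ not necessarily independent. If $\sum\langle x_i\rangle\le2$, then $D(x)\le\frac12\sum\langle x_i\rangle|w_i|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), assume $D(x)=|x|^2$ and $0\le s\le1$, and use
$$
(1-s)|x+sw|^2+s|x+(s-1)w|^2=|x|^2+s(1-s)|w|^2 .
$$
For (ii), reduce first the component in $U^\perp$, then the component in $U$. For (iii), after a translation by $L$ and changes of sign we may assume $x_i=\langle x_i\rangle$. Then
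$$
\sum x_i|x-w_i|^2+\Big(2-\sum x_i\Big)|x|^2=\sum x_i|w_i|^2,
$$
and the left side is at least $2D(x)$.
\end{proof}

\begin{prop}\label{radius}
Let $L$ be a lattice of rank $r$, with $1\le r\le7$. Assume that:
\begin{enumerate}
\item[(A)] the vectors $w\in L$ with $|w|^2\le3/4$ span the space;
\item[(B)] the vectors $b\in L$ with $|b|\le1$ do not lie in a union of two linear hyperplanes.
\end{enumerate}
Then $\mu(L)<1$.
\end{prop}

\begin{proof}
We show by induction that
\begin{equation}\label{ind}
4\mu(L)^2\le\frac r2+\frac14+\frac18\Big\lfloor\frac r3\Big\rfloor,\quad\hbox{with strict inequality if }r\ge3 .
\end{equation}
This suffices, since the right side increases with $r$ and equals $4$ for $r=7$.

Let $w_1,\dots,w_r$ realize the successive minima of $L$. By (A), $|w_i|^2\le3/4$. Coordinates and supports refer to this basis of the ambient space.

\emph{A vector of $L$ with at most three nonzero coordinates has integer coordinates.} Otherwise, let $\sigma$ be the set of its non-integer coordinates and $j=\max\sigma$. Remove the integer coordinates, and apply Lemma \ref{round}(i) to the lattice generated by $(w_i)_{i\in\sigma}$. We get $y\in L$ with nonzero $j$-th coordinate and $|y|^2\le\frac14\sum_\sigma|w_i|^2<|w_j|^2$. This contradicts the choice of $w_j$.

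\medskip
\emph{First case: every $b\in L$ with $|b|\le1$ has at most two nonzero coordinates.} Apply (B) to pairs of coordinate hyperplanes. For all $i\ne j$ there is a vector $b_{ij}=\alpha w_i+\alpha'w_j$ of length at most $1$, where $\alpha,\alpha'$ are nonzero integers. We round two coordinates at a time, as in the pipage rounding of \cite{AS}. We claim that for $x=\sum x_iw_i$ with $0\le x_i\le1$, there is a random vector $Y\in L$ with mean $x$ such that
$$
\EE|Y-x|^2\le\tfrac12\sum x_i(1-x_i)+\tfrac1{16}.
$$

We argue by induction on the number of non-integer coordinates. If there is at most one, say $x_i$, round it at random. The variance is at most $\frac34x_i(1-x_i)\le\frac12x_i(1-x_i)+\frac1{16}$. If $x_i$ and $x_j$ are both non-integers, let $x'=x+ub_{ij}$, where $u$ has mean zero and $x'$ is one of the two ends of the segment cut on this line by the coordinate cube. Then $x'$ has fewer non-integer coordinates, and
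$$
\EE|x'-x|^2\le\EE u^2,\qquad\EE\sum x'_l(1-x'_l)\le\sum x_l(1-x_l)-2\,\EE u^2 .
$$
Apply the claim to $x'$. The variances add, which proves it for $x$.

Thus $4\mu(L)^2\le r/2+1/4$, and (\ref{ind}) holds. This case includes $r\le2$.

\medskip
\emph{Second case: some $b=\sum_{i\in\sigma}b_iw_i\in L$ with $|b|\le1$ has a support $\sigma$ of size $s\ge3$.} Let $U$ be spanned by $(w_i)_{i\in\sigma}$. For $x=\sum_\sigma x_iw_i$ and $u\in\RR$, write
$$
x=ub+\sum_{i\in\sigma}(x_i-ub_i)w_i,\qquad f(u)=\langle u\rangle+\frac34\sum_{i\in\sigma}\langle x_i-ub_i\rangle .
$$
The $b_i$ are nonzero rationals, so $f$ is periodic with mean $\frac14+\frac{3s}{16}$.

Suppose that $s\le6$, and take $u$ minimizing $f$. Then
$$
\langle u\rangle+\sum_{i\in\sigma}\langle x_i-ub_i\rangle\le\tfrac43f(u)\le\tfrac{11}6<2 .
$$
Lemma \ref{round}(iii), applied in $L\cap U$, gives
$$
4\,\mathrm{dist}(x,L\cap U)^2\le2\min f\le\frac12+\frac{3s}8 .
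$$
For $s=3$ the $b_i$ are integers, so the slopes of $f$ belong to $\pm1+\frac34\ZZ$. Then $f$ is not constant, and the last inequality is strict for every $x$. For $s=7$, use the same argument with six of the indices and treat the seventh by Lemma \ref{round}(i). This gives the bound $\frac{11}4+\frac34=\frac72$. Altogether,
$$
4\mu(L\cap U)^2<\frac32+\frac18\quad\hbox{if }s=3,\qquad4\mu(L\cap U)^2\le\frac s2\quad\hbox{if }4\le s\le7 .
$$
The projection of $L$ on $U^\perp$ is either zero, or a lattice of rank $r-s$ satisfying (A) and (B). Lemma \ref{round}(ii) and the induction hypothesis now give (\ref{ind}) with strict inequality.
\end{proof}

\section{End of the proof}\label{end}

\subsection{Flat metrics which are not locally optimal}

We prove Theorem \ref{main}. By Lemma \ref{attained}, its second assertion follows from the first. Suppose that $g_0$ is a locally optimal flat metric on $M$, of systole $1$. By Corollary \ref{conseq}, $S$ spans $V$.

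\medskip
\emph{Case (b).} Choose $A\in G\setminus\{I\}$ with fixed space $W$ of dimension at most $7$, and let $L=P\Lambda$. By Proposition \ref{perfect}, $S$ does not lie in a union $\xi^\perp\cup\xi'^\perp$ of two hyperplanes, for otherwise $\xi\odot\xi'\in\HH$. So the vectors of $PS$ give (B). Also $S\setminus W$ spans $V$, since $W$ lies in a hyperplane, and Lemma \ref{proj}(ii) gives (A). By Proposition \ref{radius}, $\mu(L)<1$. This contradicts Lemma \ref{proj}(i).

\medskip
\emph{Case (c).} Now $\dim W\le4$. Take any basis $(b_i)$ of $W$ contained in $PS$, and let $(b_i^*)$ be its Gram--Schmidt orthogonalization. Lemmas \ref{proj}(i) and \ref{round}(ii) give
$$
4\le4\mu(P\Lambda)^2\le\sum|b_i^*|^2\le\dim W .
$$
So $\dim W=4$, and every such basis is orthonormal. Hence $S=\{\pm e_1,\dots,\pm e_4\}\cup(S\cap W^\perp)$ for an orthonormal basis $(e_i)$ of $W$, and $H=e_1\odot e_2$ belongs to $\HH$.

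Let $B$ be the product of the square $[-\frac3{10},\frac3{10}]^2$ in the plane $(e_1,e_2)$ with the ball of radius $\frac1{20}$ in the orthogonal complement. It lies in the open ball of radius $\sqrt3/4$. Let $h$ be the invariant field equal to $H$ on $B$ and to $0$ outside $\Gamma B$.

Let $v\in S$. By Lemma \ref{spacing}, a line parallel to $v$ meets at most one set $\gamma B$, up to translation by $\ZZ v$. If $hv\ne0$ on $\gamma B$, then $v$ is parallel to a side of the image of the square, and the chord has length $3/5$. So $\|\Pi_v(hv)\|^2=\frac35\|hv\|^2$, contrary to Corollary \ref{conseq}(iii).

\medskip
\emph{Case (d).} By (b) we may assume $n\ge11$. Let $A$ generate $G$. Then $G$ fixes $W$ pointwise, and $\dim W=b_1(M)\le7$. For $\xi,\xi'\in W$ the form $\xi\odot\xi'$ is $G$-invariant, so $P\Lambda$ satisfies (B) by Corollary \ref{conseq}(ii). Since $\mu(P\Lambda)\ge1$, condition (A) fails. By Lemma \ref{proj}(ii), some unit vector $a\in W$ is orthogonal to $S\setminus W$.

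A cyclic group contains at most one reflection. Let $F$ be the intersection of $W^\perp$ with its mirror if $G$ contains one, and $F=W^\perp$ otherwise. We check the hypothesis of Proposition \ref{shear} with $U=W$.

Let $v\in S$ be not orthogonal to $F$, and put $y=v-Pv$ and $E=W+\RR v$. An element of $G$ which fixes $E^\perp$ pointwise fixes the hyperplane $y^\perp$ pointwise. Since $F\not\subset y^\perp$, it is the identity. The group $\Lambda^*\cap E^\perp$ is a lattice of $E^\perp$, so it contains a vector $\eta$ with trivial stabilizer in $G$. Writing $A_\gamma$ for the linear part of $\gamma$, set
$$
X(x)=\sum_{\gamma\in\Gamma/\Lambda}e^{2\pi i\,\eta\cdot\gamma x}A_\gamma^{-1}y .
$$
The real and imaginary parts of $X$ are admissible. The Fourier coefficient of $X\cdot v$ at $\eta$ is $|y|^2\ne0$, and $\eta\cdot v=0$. So $\Pi_v(X\cdot v)\not\equiv0$, and Proposition \ref{shear} gives a contradiction.

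\medskip
\emph{Case (e).} The eigenspaces $V_\chi$ of the characters $\chi:G\to\{\pm1\}$ are orthogonal, and $\Lambda=\bigoplus(\Lambda\cap V_\chi)$. Hence $S\subset\bigcup V_\chi$. At least two eigenspaces are nonzero, since $G$ is nontrivial and does not contain $-I$. Call two of them $U=V_\chi$ and $F=V_{\chi'}$, with $\dim U\le\dim F$, and take $a\in S\cap U$.

Let $v\in S\cap F$ and $E=U+\RR v$. This subspace is $G$-invariant and spanned by vectors of $\Lambda$. So $\Gamma$ acts on $V/E$ through a discrete group of isometries $\Gamma/\Gamma_E$.

The kernel $\Gamma_E$ consists of translations. Indeed, let $x\mapsto Ax+t$ belong to it, with $A\ne I$. Then $t\in E$, and $A$ is the identity on $E^\perp$. The fixed space of $A$ in $E$ is $0$, $\RR v$ or $U$. In the last case $A=-I$ on $F$, so $F=\RR v$ and therefore $U=\RR a$. In every case $Pt$ lies on a line spanned by a vector of $S$ fixed by $A$. Composing with a translation along this vector gives a nontrivial element of displacement at most $1/2$, which is impossible.

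Choose a point of $V/E$ with trivial stabilizer in $\Gamma/\Gamma_E$, and a nonzero bump function $\varphi$ on $V/E$ supported close to it. Then
$$
X(x)=\sum_{\gamma\in\Gamma/\Gamma_E}\chi(A_\gamma)\chi'(A_\gamma)\,\varphi(\gamma x)\,v
$$
is admissible, and $\Pi_v(X\cdot v)=X\cdot v\not\equiv0$. Again Proposition \ref{shear} gives a contradiction.

\medskip
\emph{Case (a).} By (b) we have $n=9$ and $\kappa(M)=8$. Every nontrivial element of $G$ is then a reflection, so $G$ has order $2$. By (e), $M$ is not of diagonal type. Lemma \ref{refl} gives $M=B_2\times T^6$, which was excluded. \qed

\subsection{Flat metrics which are locally optimal}

Let $D_n=\{x\in\ZZ^n:\sum x_i\hbox{ even}\}$, with $n\ge4$. For $\Lambda=D_n/\sqrt2$, the set $S$ consists of the vectors $(\pm e_i\pm e_j)/\sqrt2$ with $i<j$, and
\begin{equation}\label{eutaxy}
\nu\sum_{v\in S}v\otimes v=I,\qquad\nu=\frac1{2n-2}.
\end{equation}
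Put $\beta_n=\frac{n-2}{2n-2}<\frac12$. Below, $C$ denotes constants depending only on $n$.

\begin{lem}\label{roots}
For every $\eta\in V$ and every symmetric form $H$,
$$
\nu\sum_{v\in S\cap\eta^\perp}|Hv|^2\le\beta_n|H|^2+C\sum_{v\in S\cap\eta^\perp}H(v,v)^2 .
$$
\end{lem}

\begin{proof}
Change signs so that all $\eta_i\ge0$, and group the indices according to the value of $\eta_i$. A group of size $p\ge2$ contributes to $S\cap\eta^\perp$ a root system $A_{p-1}$ if the value is nonzero, and $D_p$ if it is zero (with $D_2=A_1\oplus A_1$).

Let $V_1,V_2,\dots$ be the spans of the irreducible components, and $V_0$ the orthogonal complement of their sum. The operator $\sum_{v\in S\cap\eta^\perp}v\otimes v$ acts on $V_i$ as a scalar $m_i$. It equals $p$ for $A_{p-1}$, $2p-2$ for $D_p$, and $0$ on $V_0$. At most one group has value zero, and the sizes add up to $n$, so $m_i+m_j\le2n-4$ for any two distinct nonzero spaces $V_i,V_j$. Writing $H$ in blocks, we get
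$$
\nu\sum_{v\in S\cap\eta^\perp}|Hv|^2=\nu\sum_{i,j}\frac{m_i+m_j}2|H_{ij}|^2\le\beta_n|H|^2+\sum_{i\ge1}|H_{ii}|^2 .
$$
Irreducible root lattices are perfect \cite{martinet}, so the last sum is at most a constant times $\sum_{v\in S\cap\eta^\perp}H(v,v)^2$. The constant is uniform because there are finitely many sets $S\cap\eta^\perp$.
\end{proof}

For the stable systole, the optimality of the best flat tori follows from the work of Burago and Ivanov \cite{BI} (see \cite{katz}). The ordinary systole may be larger than the stable one, so the next statement needs its own proof.

\begin{prop}\label{Dn}
For $n\ge4$, the flat metric $g_0$ of $T=V/\Lambda$, with $\Lambda=D_n/\sqrt2$, is locally optimal.
\end{prop}

\begin{proof}
Let $g$ be close to $g_0$, and rescale it so that $\sys(g)=1$. After pulling back by a diffeomorphism, we may assume that
$$
g=g_0+h,\qquad\dive h=0,\qquad\delta=\|h\|_{C^2}\hbox{ is small},
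$$
where $\dive$ is the flat divergence. This is the usual slice of Ebin \cite{ebin}. It is obtained by applying the implicit function theorem to $(X,g)\mapsto\dive\big((\mathrm{id}+X)^*g\big)$, for $g\in C^5$ and $X\in C^{3,\alpha}$ of mean zero. At $(0,g_0)$ the derivative in $X$ is $\Delta X+\nabla\dive X$, an isomorphism onto the $C^{1,\alpha}$ fields of mean zero.

Assume that $\vol(g)\le\vol(g_0)$. We show that $h=0$. Expanding the volume gives
\begin{equation}\label{upper}
\int\tr h\le\big(\tfrac12+C\delta\big)\|h\|^2 .
\end{equation}

The straight loops parallel to $v\in S$ have $g$-energy at least $1$. So $a_v=\Pi_v(h(v,v))$ satisfies $0\le a_v\le C\delta$. By (\ref{eutaxy}) and (\ref{upper}),
$$
\sum_v\|a_v\|^2\le C\delta\sum_v\int a_v\le C\delta\|h\|^2 .
$$
Apply Lemma \ref{roots} to the real and imaginary parts of each $\hat h(\eta)$, and sum over $\eta\in\Lambda^*$. We get
\begin{equation}\label{res}
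\nu\sum_{v\in S}\|\Pi_v(hv)\|^2\le(\beta_n+C\delta)\|h\|^2 .
\end{equation}

Next we bend the loops. For $v\in S$ let
$$
y(x)=-\int_0^1\big(t-\tfrac12\big)h(x+tv)v\,dt,\qquad u=\partial_vy=\Pi_v(hv)-hv .
$$
Then $\dive y=0$ and $\|y\|+\|u\|\le C\|h\|$. Each loop $t\mapsto x+tv+y(x+tv)$ is non-contractible, so it has $g$-energy at least $1$. Averaging over $x$ and using Taylor's formula, we obtain
\begin{align*}
1&\le\int\big(g_0+h(x+y)\big)(v+u,v+u)\,dx\\
&\le1+\int h(v,v)+\int y\cdot\nabla\big(h(v,v)\big)+2\int hv\cdot u+\|u\|^2+C\delta\|h\|^2 .
\end{align*}
The gradient term vanishes because $\dive y=0$, and $\int hv\cdot u=-\|u\|^2$. Hence
$$
\int h(v,v)\ge\|hv\|^2-\|\Pi_v(hv)\|^2-C\delta\|h\|^2 .
$$
Multiply by $\nu$ and sum over $S$. By (\ref{eutaxy}) and (\ref{res}),
$$
\int\tr h\ge(1-\beta_n-C\delta)\|h\|^2 .
$$
Since $1-\beta_n>1/2$, this and (\ref{upper}) force $h=0$ when $\delta$ is small.
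\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Gamma$ be generated by $D_n$ and $\gamma(x)=Ax+t$, where
$$
A=\mathrm{diag}(\underbrace{1,\dots,1}_{k},-1,\dots,-1),\qquad t=\tfrac12(e_1+\dots+e_8).
$$
The map $A$ preserves $D_n$, and $\gamma^2$ is the translation by $2t\in D_n$. The elements of $\Gamma\setminus D_n$ have displacement $|t+P\lambda|$ with $\lambda\in D_n$. This is at least $\sqrt2$, since eight coordinates belong to $\frac12+\ZZ$. So $M_{n,k}=V/\Gamma$ is a flat manifold with holonomy $\ZZ/2$ and $b_1=\kappa=k$. It has volume $1$, and the same systole $\sqrt2$ as its double cover $V/D_n$.

Let $g$ be a metric on $M_{n,k}$ close to the flat metric $g_0$, and let $\tilde g,\tilde g_0$ be the lifts to the double cover. By Proposition \ref{Dn},
$$
\SR(g)\le2\SR(\tilde g)\le2\SR(\tilde g_0)=\SR(g_0)=2^{n/2}.
$$
For $k=n-1$ the manifold is not of diagonal type, because $e_1+e_n\in D_n$ while $e_n\notin D_n$. By Lemma \ref{refl} it is $B_2\times T^{n-3}$.

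Finally, take any flat metric on $B_2\times T^6$, with lattice $\Lambda$. Let $t$ be the glide vector of one of its glide reflections, so that $2t\in\Lambda$. For $\lambda\in\Lambda$ we have $|t+\lambda|\ge|t+P\lambda|\ge\sys$. So $\Lambda\cup(t+\Lambda)$ is a lattice whose minimum is at least the systole and whose covolume is the volume of the manifold. Dutour Sikiri\'c and van Woerden \cite{DW} proved that the Hermite constant in dimension $9$ is $2$: every lattice of rank $9$ has $(\hbox{minimal length})^9\le2^{9/2}\cdot\hbox{covolume}$. Hence $\SR\le2^{9/2}$.
\end{proof}

The table summarizes the two theorems. Its last line uses that $M_{n,k}$ is orientable exactly when $n-k$ is even.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
dimension & non-toral manifolds with a locally optimal flat metric\\
\hline
$n\le8$ & none\\
\hline
$n=9$ & exactly one, $B_2\times T^6$\\
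\hline
$n\ge10$ & both orientable and non-orientable examples\\
\hline
\end{tabular}
\end{center}

\section{Miscellaneous remarks}

The four manifolds of \cite{EL1} behave differently under products with tori. The manifolds $B_1,B_3,B_4$ are of diagonal type, so Theorem \ref{main} applies to their products with every $T^j$. By contrast, $B_2\times T^j$ has a locally optimal flat metric if and only if $j\ge6$.

Proposition \ref{radius} fails in rank $8$: the lattice $\ZZ^8/\sqrt2$ satisfies (A) and (B), and has covering radius $1$. It is the projected lattice of $M_{9,8}$, scaled to systole $1$. The orbits of the group of $M_{9,8}$ are translates of the sets
$$
D_9\cup\big(D_9+(\tfrac12,\dots,\tfrac12,s)\big),\qquad s\in\RR .
$$
These are the fluid diamond packings of Conway and Sloane \cite{CS}.

The computer-assisted result of \cite{DW} is used only for the last sentence of Theorem \ref{sharp}.

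Unlike the constructions of \cite{EL1,EL2}, our perturbations give no explicit value for the gain over the flat metrics. They also leave a single case of the expectation of El Mir and Lafontaine open in dimensions up to $9$: does every metric on $B_2\times T^6$ satisfy $\sys^9\le2^{9/2}\vol$?

\end{document}
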